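# A short proof of constant-amortized-time pivot Gray codes for arborescences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wong showed that the spanning arborescences of complete graphs, of split graphs, and of proper interval graphs rooted at the leftmost interval can be listed in constant amortized time and $O(n^2)$ space, changing one parent pointer at each step. We prove all three results by one short reflection argument. It uses only that every edge is a bridge or lies in a triangle, so it covers every connected chordal graph with every root. A separate supplement extends it to hypercubes and grids.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n$ vertices, $m$ edges and $N$ spanning trees, and fix a root $r$. An *assignment* on $W\subseteq V\setminus\{r\}$ gives each $v\in W$ a neighbour $p(v)$, its *parent*. It is *acyclic* if the arcs $v\to p(v)$ contain no directed cycle.

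An *arborescence* is an acyclic assignment on $V\setminus\{r\}$. These are the $N$ spanning trees directed towards $r$, that is, the spanning arborescences of the symmetric digraph of $G$. A *pivot* changes the parent of exactly one vertex. A *pivot Gray code* lists every arborescence exactly once, with consecutive ones differing by a pivot. As usual, an algorithm outputs the first arborescence in full and then only the changes.

### Previous results

Knuth [6, Exercise 7.2.1.6–102] asked whether every rooted digraph has a pivot Gray code. Bonamy, Hoffmann, Legrand-Duchesne and Rote [2] proved that tournaments do. For complete graphs, [8] reports an existence proof in notes of Mütze.

The strongest algorithmic result I know is due to Liu and Wong [8]. They obtain constant amortized time and $O(n^2)$ space for:

- complete graphs;
- split graphs with any root;
- proper interval graphs rooted at the leftmost interval.

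They leave arbitrary roots in proper interval graphs as an open problem.

A weaker, undirected notion asks only that the two exchanged edges share an end. Such codes are known for fans [3], outerplane triangulations [1] and complete graphs [9]. Without any pivot condition, constant amortized time is known for spanning trees by edge exchanges [10] and for arborescences [5].

### What is new

**Theorem 1.** *Suppose that every edge of $G$ is a bridge or lies in a triangle. Then, for every root, a pivot Gray code can be generated in total time $O(n+m+N)$ and space $O(n^2)$.*

Thus the time is constant per arborescence, apart from linear time for reading the input.

In a chordal graph, a shortest cycle through a given edge is a triangle, since a chord would give a shorter cycle through that edge. Complete, split and proper interval graphs are chordal [4]. So Theorem 1 contains all three results of [8], with the same bounds, and solves the open problem stated there.

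The proof in [8] encodes trees level by level and maintains a linear-forest invariant, using Gray codes that omit the zero string. It then introduces host–skeleton–routing decompositions for the other two classes. Their endpoints are controlled by the parity of the number of remaining trees, which is found from Cayley's forest formula or by simulation.

None of this is needed for Theorem 1. We split the non-root vertices into groups of size one or two and run a reflected Gray code on the parent array, with one digit per group. Section 2 gives the code and Section 3 the running time. Section 4 is an extension that Theorem 1 does not use.

Reflecting between two values that are always available is the idea behind Li and Sawada's reflectable languages [7], which [8, 9] apply to auxiliary strings. Our groups come from an ear decomposition in the style of Whitney [12]. Merging parallel edges into lists is standard in spanning tree enumeration [5, 10]. The only outside algorithm we use finds the bridges of a graph in linear time [11].

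## 2. The Gray code

### Bridges

A bridge belongs to every arborescence, always with the same direction. Contracting it gives a bijection on arborescences that preserves the direction of every other edge. Two arborescences differ by a pivot exactly when they differ in one arc, so this bijection preserves pivots in both directions. The graph stays simple, and its cycles keep their lengths.

We therefore contract all bridges, in time $O(n+m)$, letting each remaining edge remember its original ends for output. From now on, every edge lies in a triangle and $n$ counts the remaining vertices.

### Ears and rest positions

We grow sets $\{r\}=V_0\subset V_1\subset\dots\subset V_k=V$ by adding *ears* $E_i=V_i\setminus V_{i-1}$. Each ear has two distinguished assignments, its *rest positions*.

If $V_{i-1}\ne V$, choose an edge $as$ with $a\in V_{i-1}$ and $s\notin V_{i-1}$, and a triangle $ast$.

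- If $t\in V_{i-1}$, put $E_i=\{s\}$. The rest positions are $s\to a$ and $s\to t$.
- If $t\notin V_{i-1}$, put $E_i=\{s,t\}$. The rest positions are $t\to s\to a$ and $s\to t\to a$.

When $E_i$ is at rest, its pointers lead into $V_{i-1}$, whatever the other vertices do.

Fix $i\ge1$ and an acyclic assignment on $V\setminus V_i$. Call an assignment on $E_i$ *legal* if its union with the fixed assignment is acyclic. Parents of vertices in $V_{i-1}$ play no part in this definition. Both rest positions are always legal.

**Lemma 2.** *The legal assignments on $E_i$ can be listed, each exactly once, from either rest position to the other, changing one parent at each step.*

We call such a list a *sweep*.

*Proof.* If $|E_i|=1$, put one rest position first, the other last, and the remaining legal assignments between them in any order.

Let $E_i=\{s,t\}$, and write assignments as pairs $(p(s),p(t))$. By symmetry, it suffices to go from $(a,s)$ to $(t,a)$. For $w\in V$, let $\rho(w)$ be the first vertex of $V_i$ in the sequence $w,p(w),p(p(w)),\dots$. Write $\Gamma(v)$ for the set of neighbours of $v$, and put

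$$
\begin{aligned}
A&=\{w\in\Gamma(s):\rho(w)\in V_{i-1}\}\ni a, &\qquad B&=\{w\in\Gamma(s):\rho(w)=t\}\ni t,\\
C&=\{w\in\Gamma(t):\rho(w)\in V_{i-1}\}\ni a, &\qquad D&=\{w\in\Gamma(t):\rho(w)=s\}\ni s.
\end{aligned}
$$

A cycle arises exactly when $\rho(p(s))=s$, or $\rho(p(t))=t$, or the pair lies in $B\times D$. Hence the legal pairs form three disjoint nonempty rectangles:

$$A\times D,\qquad A\times C,\qquad B\times C.$$

A *snake* traverses a rectangle row by row, alternately from left to right and from right to left. Each step changes one coordinate. By reordering the rows we can prescribe the row of one end of a snake. Independently, by reordering the columns, we can prescribe the column of the same end or of the other end. So we can choose:

1. a snake through $A\times D$ that starts at $(a,s)$, and ends in some row $\alpha\in A$;
2. a snake through $B\times C$ that ends at $(t,a)$, and starts in some column $\gamma\in C$;
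3. a snake through $A\times C$ that starts in row $\alpha$ and ends in column $\gamma$.

Place the third snake between the first and the second. The first junction changes only $p(t)$, and the second changes only $p(s)$. ∎

### The algorithm

Put every ear at rest and call Gen$(k)$.

```
Gen(i):
    if i = 0: output p
    else for each σ in a sweep of E_i from its current rest position:
        set p to σ on E_i
        Gen(i-1)
```

**Lemma 3.** *Suppose that Gen$(i)$ is called with $E_1,\dots,E_i$ at rest and with $p$ acyclic on $V\setminus V_i$. Then it outputs exactly the arborescences that agree with $p$ on $V\setminus V_i$, each once, and consecutive outputs differ by a pivot. The first and last outputs are the values of $p$ on entry and on return. On return, $E_1,\dots,E_i$ are again at rest.*

*Proof.* We use induction on $i$. The case $i=0$ is immediate.

Let $i\ge1$. Each recursive call satisfies the hypothesis: $\sigma$ is legal, and $E_1,\dots,E_{i-1}$ are at rest initially and, by induction, after each call.

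Every required arborescence restricts to exactly one legal $\sigma$, so it is output exactly once. Between the last output of one recursive call and the first output of the next, the only change is one step of the sweep, which is a pivot. Finally, the first $\sigma$ leaves $p$ unchanged, and the last $\sigma$ puts $E_i$ at rest. ∎

Taking $i=k$ shows that the algorithm produces a pivot Gray code.

**Example.** In $K_4$ take $r=1$, $E_1=\{2,3\}$ and $E_2=\{4\}$, the latter with rest positions $4\to1$ and $4\to2$. Writing $p(2)p(3)p(4)$, with one line for each sweep of $E_1$, we get:

```
121 421 441 411 111 141 341 311
313 413 113 123
122 142 112 312
```

## 3. Time and space

Let $c_i$ be the number of calls Gen$(i)$. We have $c_0=N$, and every sweep has at least two entries, so

$$c_i\le N/2^i. \tag{1}$$

Also $|V_i|\le 2i+1$. Since $c_k=1$, it follows that $N\ge2^k\ge2^{(n-1)/2}$. Any preparation polynomial in $n$, such as finding the ears by direct search, therefore takes $O(N)$ time.

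By (1), we can afford to let Gen$(i)$ spend $O(i)$ time for each recursive call it makes. To achieve this, keep one global table of linked lists such that, on entry to Gen$(i)$,

$$L[u,x]=\{w\in\Gamma(u):\rho(w)=x\}\qquad(u,x\in V_i).$$

As before, $\rho(w)$ is the first vertex of $V_i$ reached from $w$. Initially $i=k$, and $L[u,x]$ is $\{x\}$ if $ux$ is an edge and empty otherwise.

**Producing the sweep.** Let $\ell$ be the length of the sweep. On entry, copy the lists $L[v,x]$ with $v\in E_i$ and $x\in V_i\setminus\{v\}$ into local arrays, recording $\rho(w)=x$ beside each entry $w$. This gives the legal parents if $|E_i|=1$, and the sets $A,B,C,D$ if $|E_i|=2$. Each of these sets has size at most $\ell$, so the copying takes $O(i+\ell)$ time.

The sweep is then one loop, or three double loops, over these arrays, taking $O(\ell)$ time in all. The orders needed in Lemma 2 can be set in advance: a snake ends in its last row, and in its first or last column according as the number of rows is even or odd.

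**Updating the table.** After setting $\sigma$, let $v^*$ be the first vertex of $V_{i-1}$ reached from $v\in E_i$. It is found by at most two steps $v\mapsto\rho(p(v))$, using the recorded values.

Passing from $i$ to $i-1$ replaces each value $v\in E_i$ of $\rho$ by $v^*$. So, for every $u\in V_{i-1}$ and $v\in E_i$, splice $L[u,v]$ onto the end of $L[u,v^*]$. With head and tail pointers, a splice overwrites $O(1)$ pointers. Save their old values, and restore them in reverse order when the recursive call returns. This takes $O(i)$ time per recursive call.

**Totals.** Each output after the first reports one changed pointer. By (1), the total time after contracting the bridges is

$$O\Big(N+\sum_{i=1}^k i\,c_{i-1}\Big)=O\Big(N\sum_{i\ge1}\frac{i}{2^{i-1}}\Big)=O(N).$$

The table takes $O(n^2)$ space. At most $n$ calls are active at once, each with $O(n)$ local storage. This proves Theorem 1. ∎

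## 4. Supplement: four-cycles

Cameron, Grubb and Sawada [3] asked for a pivot Gray code, in the weaker undirected sense, for the spanning trees of the hypercube. Allowing ears with three vertices gives one in the stronger sense. It also covers grids and complete bipartite graphs.

**Theorem 4.** *The conclusion of Theorem 1 holds whenever every edge of $G$ is a bridge or lies on a cycle of length at most four.*

*Proof.* Contract the bridges. To choose $E_i$, take a cycle of length at most four through the edge $as$. Follow it from $a$ through $s$ until it first returns to $V_{i-1}$, obtaining $a,v_1,\dots,v_h,b$ with $h\le3$. Put $E_i=\{v_1,\dots,v_h\}$. In one rest position all the $v_j$ point backwards along this sequence, and in the other they all point forwards.

For $h\le2$, the proof of Lemma 2 applies, with $(t,b)$ in place of $(t,a)$. It remains to construct a sweep for $h=3$.

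Give a vertex $w$ *type* $j$ if $\rho(w)=v_j$, and type $0$ if $\rho(w)\in V_{i-1}$. An assignment has type $x_1x_2x_3$, where $x_j$ is the type of $p(v_j)$. It is legal exactly when the map $j\mapsto x_j$ has no cycle or fixed point.

The values $x_1\in\{0,2\}$, $x_2\in\{1,3\}$ and $x_3\in\{0,2\}$ are always available. The only other usable values are $x_1=3$, $x_3=1$ and $x_2=0$. In each case, the following table lists every available legal type once, changing one digit at a time. Omit the bracketed part if $x_2=0$ is unavailable.

| Available among $x_1=3$, $x_3=1$ | Order of types |
|---|---|
| neither | 012 [002 202 200 000] 010 030 230 |
| only $x_1=3$ | 012 [002 202 302 300 200 000] 010 310 330 030 230 |
| only $x_3=1$ | 012 [002 202 200 201 001 000] 010 011 031 030 230 |
| both | 012 [002 000 300 302 202 200 201 001] 011 031 030 010 310 330 230 |

We lift this list to assignments, in the spirit of the arc duplication lemma of [2]. The assignments of one type form a product of three nonempty sets. The ordinary reflected Gray code traverses such a product from any prescribed element, in time linear in its size. Start at the rest position of type 012, traverse its product, change one parent to enter the next product, and continue. This lists all legal assignments and ends at one of type 230.

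To correct the endpoint, treat each $j$ in turn. Suppose that $v_j$ ends with parent $w$, whereas the other rest position requires $w'$. These vertices have the same type. Interchange $w$ and $w'$ as parents of $v_j$ throughout the maximal final stretch on which $x_j$ is constant.

This permutes each product in the stretch and preserves adjacency within the stretch. The step entering the stretch still changes only $p(v_j)$. The first assignment is unaffected, because 012 and 230 differ in every digit. We therefore obtain a sweep. For the opposite direction, number the ear from its other end.

One pass through this sweep without recursive calls finds the three interchanges. So the sweep can be generated in $O(\ell)$ time and $O(n)$ space. Every available usable value occurs in the relevant list of types, so each list copied in Section 3 still has size at most $\ell$. Lemma 3 and Section 3 now apply, with $|V_i|\le3i+1$ and at most three steps to find $v^*$. ∎
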